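# Solutions to the ultradiscrete Toda molecule equation of arbitrary Coxeter type expressed as minima over group orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ultradiscrete Toda molecule equation can be written for any Coxeter group $W$. We let $W$ act piecewise linearly on affine functions of time and prove that the minimum over an orbit solves the equation whenever the velocity lies in the interior of the Tits cone. For the symmetric group this minimum is Nakata's minimum weight flow. For every finite $W$, and for the non-autonomous equations of every affine type, each solution comes from exactly one orbit. We also treat autonomous affine equations, where tropical theta functions appear, and the two dimensional Toda molecule equation.

## 1. Introduction

The Box and Ball System (BBS) [1] is the basic example of a soliton cellular automaton. A state can be recorded by the lengths of its blocks of balls and of the gaps between them. These lengths are second differences of a potential $F^t_n$, which obeys the ultradiscrete Toda molecule equation [2, 3]

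$$F^t_n+F^{t+2}_n=\min\big(2F^{t+1}_n,\ F^t_{n+1}+F^{t+2}_{n-1}\big).\tag{1}$$

Let $\eta^t_p=t\Omega_p+C_p$ with $\Omega_1\le\dots\le\Omega_N$. Nakata [4] proved that (1) is solved by

$$F^t_n=\min_{N\ge p_1>\dots>p_n\ge1}\ \sum_{k=1}^n\eta^{t+2(k-1)}_{p_k},\tag{2}$$

which is the minimum weight of a flow on a planar graph. His proof exchanges the tails of crossing flows.

Equation (1) belongs to the Dynkin diagram $A_{N-1}$. Like the classical Toda lattice, it has a version for every Cartan matrix, with off-diagonal entries $-n_{ab}$:

$$F_a(t)+F_a(t+2)=\min\Big(2F_a(t+1),\ \sum_{b>a}n_{ab}F_b(t)+\sum_{b<a}n_{ab}F_b(t+2)\Big).\tag{3}$$

In this paper we solve (3). An orbit of the Coxeter group $W$ replaces the set of flows, and the lifting property of the Bruhat order replaces the exchange of tails. The results are as follows.

- For every $W$, finite or infinite, crystallographic or not, the minimum over an orbit with velocity in the interior of the Tits cone is a solution (Theorem 7). Formula (2) is the case $W=S_N$.
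- In every finite type and every non-autonomous affine type, this gives each solution exactly once (Theorem 8). No genericity is assumed.
- For autonomous affine equations on tree diagrams with positive system size, the same formula gives all solutions (Theorem 9).
- The construction solves the two dimensional equation under a sign condition, which is also necessary when $W$ is finite (Theorem 10). In type $A$ it is weaker than the condition in [4].

The closest earlier work concerns type $A$. Kamioka and Takagaki [5] solved the initial value problem of (1) by shortest paths. Inoue and Takenawa [6] solved the periodic lattice on generic level sets by tropical theta functions; see [7] for a recent tropical spectral transform for dimer models. Galashin and Pylyavskyy [8] studied asymptotic speeds in tropical $T$-systems and proved their conservation in type $\hat A\otimes A$. Some other diagrams, such as $C_r$, are foldings of type $A$. We know of no earlier counterpart of (2) for branched diagrams or for general Coxeter groups.

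Several ingredients have known analogues before ultradiscretization. Kostant [9] solved the classical Toda lattice of finite type by sums over weights. Discrete equations attached to Cartan matrices appear in [10, 11]. The operators $T_a$ below form the reflection representation of the Hecke algebra [12], and their defining relation is a two-term form of the $QQ$-relations [13, 14]. Weyl group orbits of pairs also occur in the cluster algebra of the $Q$-system [15].

## 2. Minimum over an orbit of a Coxeter group

This section defines the group action and establishes the propositions used later.

**Definition 1.** Let $I=\{1,\dots,r\}$, let $J\supset I$ be a finite set of integers, and let $V=\mathbb R^J$ with standard basis $e_b$.

- Real numbers $n_{ab}$ are given for $a\in I$ and $b\in J\setminus\{a\}$. For $a,b\in I$, either $n_{ab}=n_{ba}=0$ and $m_{ab}=2$, or both numbers are positive. In the latter case, either $n_{ab}n_{ba}=4\cos^2(\pi/m_{ab})$ with an integer $m_{ab}\ge3$, or $n_{ab}n_{ba}\ge4$ and $m_{ab}=\infty$.
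- $W$ is the Coxeter group with generators $s_a$ $(a\in I)$, Coxeter matrix $(m_{ab})$ and identity $e$. It acts on $V$ by
$$s_aX=X-\alpha_a(X)e_a,\qquad \alpha_a(X)=2X_a-\sum_{b\ne a}n_{ab}X_b .$$
- Equation (3) is imposed for $a\in I$. For $b\in J\setminus I$, the component $F_b$ is a prescribed affine function of $t$ and is called *frozen*.

We assume that the $\alpha_a$ are linearly independent. This can always be arranged by adding frozen components equal to zero.

A vector $X$ is *dominant* if all $\alpha_a(X)\ge0$, and *strictly dominant* if all $\alpha_a(X)>0$. Vectors are compared componentwise, and elements of $W$ in the Bruhat order. We write each reflection of $W$ as $X\mapsto X-\beta(X)\beta^\vee$ with $\beta^\vee\ge0$. The notation $\beta>0$ refers to one such root for each reflection.

We use four standard facts [16, §2.2 and §4.2], [17].

- **(W1)** For strictly dominant $y$, the number $\alpha_a(wy)$ is positive if $s_aw>w$ and negative otherwise. If $ws_a>w$, then $we_a\ge0$.
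- **(W2)** If $u\le v$ and $X$ is dominant, then $uX\ge vX$. Indeed, for a reduced product $v=v_1s_av_2$ and $u=v_1v_2$, we have $uX-vX=\alpha_a(v_2X)\,v_1e_a\ge0$.
- **(W3)** The maps $w\mapsto\max(w,s_aw)$ and $w\mapsto\min(w,s_aw)$ preserve the Bruhat order. This is the lifting property.
- **(W4)** The stabilizer of a dominant $y$ is the subgroup $W_K$ generated by the $s_a$ with $a\in K=\{a:\alpha_a(y)=0\}$. Let $U$ be the union of the orbits of dominant vectors with finite stabilizer. It is the interior of the Tits cone, and $W$ acts on it properly discontinuously. If $W$ is finite, then $U=V$.

For $F:\mathbb R\to V$, let $S_a[F](t)$ be the second argument of the minimum in (3), and put

$$z_a[F](t)=2F_a(t+1)-S_a[F](t).$$

Then (3) reads

$$2F_a(t+1)-F_a(t)-F_a(t+2)=\max\big(0,z_a[F](t)\big).\tag{4}$$

The equation can be solved forwards by taking $a=1,\dots,r$ in turn, and backwards by taking $a=r,\dots,1$. Thus $F(0)$ and $F(1)$ determine a solution on $\mathbb Z$. Likewise, a continuous piecewise linear function on $[T,T+2]$ which satisfies (3) at $t=T$ extends uniquely to a continuous piecewise linear solution on $\mathbb R$.

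**Definition 2.** A *free motion* is a function $f(t)=x+ty$ with $x,y\in V$, and $y$ is its *velocity*. The function $z_a[f]$ is affine with slope $\alpha_a(y)$. We set

$$(T_af)(t)=f(t)-z_a[f](t-2)\,e_a,$$

$$(R_af)(t)=f(t)-\min\big(z_a[f](t-2),\,z_a[f](t)\big)\,e_a.\tag{5}$$

Both are free motions with velocity $s_ay$.

The substitution $t\to-t$, combined with the reversal of the order of $J$, preserves (3). It turns $z_a[f](t)$ into $z_a[f](-t-2)$, so it commutes with $R_a$. We call it *time reversal*.

**Proposition 3.** *The maps $R_a$ define a continuous piecewise linear action $f\mapsto wf$ of $W$ on free motions. It has the form*

$$(wf)(t)=w(x+ty)+\kappa_w(y),\tag{6}$$

*where $\kappa_w(y)\in V$ does not depend on $x$ or $t$.*

*Proof.* From $z_a[T_af](t)=-z_a[f](t-2)$ we get $(T_a^{-1}f)(t)=f(t)-z_a[f](t)e_a$. Hence $R_a=T_a$ where $\alpha_a(y)\ge0$, and $R_a=T_a^{-1}$ where $\alpha_a(y)\le0$. In particular $R_a^2=1$.

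Let $a\ne b$ and $m=m_{ab}<\infty$. We first check the braid relation for $A=T_a$ and $B=T_b$. If $D$ denotes the shift $t\to t-2$, then $T_a=1-e_a\ell_a$ with

$$\ell_a(f)=(1+D)f_a-D\sum_{c>a}n_{ac}f_c-\sum_{c<a}n_{ac}f_c .$$

The relation is polynomial in $D$, so we may treat $D$ as a positive number. With $\vartheta=2\pi/m$,

$$\ell_a(e_a)=\ell_b(e_b)=1+D,\qquad \ell_a(e_b)\ell_b(e_a)=2D(1+\cos\vartheta)<(1+D)^2 .$$

Thus the plane spanned by $e_a,e_b$ is complementary to $\ker\ell_a\cap\ker\ell_b$, on which $A=B=1$. On the plane, $AB$ has eigenvalues $De^{\pm i\vartheta}$.

For $m=2$ the operators commute. For $m=2k\ge4$ we have $(AB)^k=(BA)^k=-D^k$ on the plane. For $m=2k+1$, expansion gives $ABA-BAB=D(1+2\cos\vartheta)(A-B)$. The Cayley–Hamilton theorem then gives

$$\sin\vartheta\,\big[(AB)^kA-B(AB)^k\big]=D^k\big[\sin k\vartheta+\sin(k+1)\vartheta\big](A-B)=0 .$$

Consequently the product $T_u$ along a reduced word is well defined for $u\in\langle s_a,s_b\rangle$. If $\alpha_a(y)>0$ and $\alpha_b(y)>0$, then (W1) for this subgroup gives $R_cT_uf=T_{s_cu}f$ for $c=a,b$. So $(R_aR_b)^m$ fixes all such $T_uf$. These free motions are dense, and therefore $(R_aR_b)^m=1$. Formula (6) follows from (5) by induction. $\square$

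**Definition 4.** For a free motion $f$, we define $M[f]$ by

$$M[f]_a(t)=\inf_{w\in W}\,(wf)_a(t).\tag{7}$$

For dominant $y$, give each edge $w\to s_aw$ with $s_aw>w$ the weight $-z_a[wf](t-2)e_a$. Then $M[f]-f$ is, in each component, the least weight of a flow with source $e$ and free sink.

Join $a$ and $b$ by an edge when $n_{ab}\neq0$, and suppose that the resulting diagram on $J$ is a forest. We can then choose integers $\xi_b$ with $\xi_b=\xi_a+1$ on every edge $a<b$. In the variables $q_a(s)=F_a(s-\xi_a)$, equation (3) becomes

$$q_a(s-1)+q_a(s+1)=\min\Big(2q_a(s),\ \sum_{b\ne a}n_{ab}q_b(s)\Big).\tag{8}$$

In types $A$, $D$, $E$ this is the tropical $Q$-system. Let $\omega_a(X)=X_a$, and write $W\omega_a=\{\omega_a\circ w: w\in W\}$.

**Proposition 5.** *Suppose that the diagram is a forest, and write $f_b(s-\xi_b)=X_b+sy_b$. Then $F=M[f]$ is given by*

$$q_a(s)=\inf_{\mu\in W\omega_a}\Big\{\mu(X+sy)+\sum_{\beta>0}|\beta(y)|\max\big(0,-\mu(\beta^\vee)\big)\Big\}.\tag{9}$$

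*Proof.* We have $z_a[f](t)=\alpha_a\big(X+(t+1+\xi_a)y\big)$. By (5), $R_a$ therefore sends $X$ to $s_a(X-|\alpha_a(y)|e_a)$. Iterating along a reduced word, we find that $w$ sends $X$ to

$$w\Big(X-\sum_{\beta>0,\ w\beta^\vee\le0}|\beta(y)|\,\beta^\vee\Big).\tag{10}$$

For $\mu=\omega_a\circ w$, the roots in this finite sum have $\mu(\beta^\vee)\le0$, and all other positive roots have $\mu(\beta^\vee)\ge0$. $\square$

To recover (2), take $J=\{0,\dots,N\}$, $r=N-1$ and $n_{a,a\pm1}=1$, with all other $n_{ab}$ zero. The term of (2) belonging to the set $B=\{p_1,\dots,p_n\}$ is

$$\Phi_B(t)=\sum_{p\in B}\eta_p^t+2\sum_{\substack{p,p'\in B\\ p<p'}}\min(\Omega_p,\Omega_{p'}).$$

For distinct $i,j\notin B$ with $\Omega_i\ge\Omega_j$, we have

$$\Phi_{B\cup\{i\}}(t)+\Phi_{B\cup\{j\}}(t+2)=\Phi_{B\cup\{i,j\}}(t)+\Phi_B(t+2).$$

For a permutation $\pi$, consider the free motion $(\Phi_{\{\pi_1,\dots,\pi_n\}})_{0\le n\le N}$. The last identity says that $R_a$ exchanges $\pi_a$ and $\pi_{a+1}$. So these motions form one orbit, and (7) is (2).

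The next proposition is the main step.

**Proposition 6.** *Let $f$ have strictly dominant velocity $y$. Suppose that $w_*\in W$ and $T\in\mathbb R$ satisfy $z_a[w_*f](T)<0$ for all $a\in I$. Let $F$ be the solution on $\mathbb R$ which equals $w_*f$ on $[T,T+2]$. Then*

$$F(t)=(w(t)f)(t)$$

*for a step function $w:\mathbb R\to W$ which is non-decreasing in the Bruhat order and equals $e$ for $t\ll0$.*

*Proof.*

**(I) Forward evolution.**

For use in (II), we allow either $y$ or $-y$ to be strictly dominant. Let $\preceq$ be the Bruhat order in the first case and its reverse in the second. Let $m_a(w)$ be the $\preceq$-larger of $w$ and $s_aw$. By (W1)–(W3), in both cases:

- $w\prec s_aw$ if and only if $\alpha_a(wy)>0$;
- $u\preceq v$ implies $uy\ge vy$;
- $m_a$ preserves $\preceq$.

Write $z_a=z_a[F]$. Put $w(t)=w_*$ on $[T,T+2)$. For $t\ge T$ define $w_1(t)=w(t)$,

$$w_{a+1}(t)=\begin{cases}s_aw_a(t)&\text{if } z_a>0\text{ immediately to the right of }t,\\ w_a(t)&\text{otherwise,}\end{cases}\tag{11}$$

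and $w(t+2)=w_{r+1}(t)$. These are right-continuous step functions. We claim the following for $t\ge T$ and $1\le a\le r+1$.

- **(H1)** With $g=w_a(t)f$, for all $t'\ge t$ close to $t$, we have $F_b(t'+2)=g_b(t'+2)$ for $b<a$ and $F_b(t')=g_b(t')$ for $b\ge a$.
- **(H2)** If $t>T$, then $w_a(t-)\preceq w_a(t)$, where $t-$ denotes the left limit.
- **(H3)** If $a>1$, then $w_{a-1}(t)\preceq w_a(t)$.

The claim holds at $t=T$, because all $z_a(T)<0$. For $a=1$ it holds on $[T,T+2]$, and at any later time $t$ it follows from the claim at $(t-2,r+1)$.

Suppose that the claim fails. All functions involved have locally finitely many pieces, so there is a first time $t>T$ of failure. Let $a+1\ge2$ be the first index which fails at that time.

The claim with index $1$ holds at all times before $t+2$. Hence $w$ is non-decreasing on $[T,t+2)$, and the right derivative of $F$ there is $w(\cdot)y$. It follows that

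$$F_a\text{ is concave on }[t,t+2].\tag{12}$$

Put

$$u=w_a(t-),\quad v=w_a(t),\quad u'=w_{a+1}(t-),\quad v'=w_{a+1}(t),\quad g=vf .$$

We already know that $u\preceq v$ and $u\preceq u'$. The slope of $F_a$ is $(vy)_a$ just after $t$ and $(u'y)_a$ just before $t+2$. Moreover,

$$u'\preceq m_a(u)\preceq m_a(v).\tag{13}$$

Below, $t'\ge t$ is close to $t$, so that $F_a(t')=g_a(t')$ and $S_a[F](t')=S_a[g](t')$.

**(I-i) The case $z_a(t)>0$.**

Here $v'=s_av$. Suppose that $s_av\prec v$. Then (13) gives $u'\preceq v$, so $(u'y)_a\ge(vy)_a$. The final slope of $F_a$ on $[t,t+2]$ is thus at least its initial slope. By (12), $F_a$ is affine on this interval, which contradicts (4) and $z_a(t)>0$.

Therefore $v'=m_a(v)\succ v$. This is (H3), and (13) gives (H2). Since $\alpha_a(vy)>0$, equation (3) gives

$$F_a(t'+2)=S_a[g](t')-g_a(t')=(T_ag)_a(t'+2)=(v'f)_a(t'+2).$$

The other components of $v'f$ equal those of $g$, so (H1) holds too.

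**(I-ii) The case $z_a(t)\le0$.**

By (4) and (12), $F_a$ is affine on $[t,t+2]$, and so equals $g_a$ there. Hence $z_a(t')=z_a[g](t')$, and

$$F_a(t'+2)=g_a(t'+2)-\max\big(0,z_a[g](t')\big).\tag{14}$$

If $z_a(t)<0$, then $u'=u$ and $v'=v$, and (H1)–(H3) follow.

If $z_a(t)=0$, then $z_a(t')=(t'-t)\alpha_a(vy)$, so (11) gives $v'=m_a(v)$. Again (H3) holds, and (13) gives (H2). The right side of (14) is $(T_ag)_a(t'+2)$ if $\alpha_a(vy)>0$, and $g_a(t'+2)$ otherwise. In both cases it equals $(v'f)_a(t'+2)$, which gives (H1).

So there is no failure. The claim with $a=1$ is the assertion for $t\ge T$.

**(II) Backward evolution.**

Apply (I) after time reversal, which changes $y$ to $-y$. We obtain $F(t)=(w(t)f)(t)$ for $t\le T+2$, where $w(t)$ can only decrease in the Bruhat order as $t$ decreases. Hence $w(t)$ is a constant $u$ for $t\ll0$.

The affine function $uf$ then satisfies (4) for $t\ll0$, so $z_a[uf](t)\le0$ there. This forces $\alpha_a(uy)\ge0$ for all $a$, and (W1) gives $u=e$. $\square$

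## 3. Toda molecule equation

We now show that the function of Definition 4 solves (3).

**Theorem 7.** *Let $f$ be a free motion with velocity in $U$. Then $M[f]$ is finite and satisfies (3) for all real $t$. Moreover:*

*(a) For each $t$, a single $w\in W$ attains the minimum (7) in all components. Locally in $(f,t)$, it can be chosen from a finite set. In particular, $M[f](t)$ is continuous and piecewise linear in $(f,t)$.*

*(b) For $t\ll0$, $M[f]$ coincides with one member of the orbit of $f$.*

For finite $W$ the theorem applies to every free motion.

*Proof.* We first treat strictly dominant velocities and then pass to the limit.

**(I) The velocity $y$ is strictly dominant.**

Since $z_a[f](t)<0$ for $t\ll0$, there is a unique solution $F^f$ which equals $f=x+ty$ for $t\ll0$. Put

$$G(x)=F^f(0),\qquad \phi_w(x)=wx+\kappa_w(y).$$

Then $F^f(t)=G(x+ty)$ and $(wf)(t)=\phi_w(x+ty)$. Locally in $(x,y)$, the value $G(x)$ is obtained by a fixed finite number of steps of (3). So it is continuous and piecewise linear in $(x,y)$.

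**(I-i) The affine pieces of $G$ are exactly the $\phi_w$.**

Proposition 6 with $w_*=e$ and $T\ll0$ shows that at each $x$ we have $G(x)=\phi_w(x)$ for some $w$. Since $W$ is countable, every affine piece of $G$ is one of the $\phi_w$.

Conversely, fix $w$. The conditions $z_a[wf](0)<0$ define an open set of $x$. It contains $-\rho\,w^{-1}y$ for large $\rho$. For $x$ in this set, Proposition 6 shows that the solution which equals $wf$ on $[0,2]$ equals $f$ for $t\ll0$. That solution is therefore $F^f$, and $G(x)=\phi_w(x)$.

**(I-ii) Each $G_a$ is concave.**

Assume first that distinct functionals in $W\omega_a$ take distinct values at $y$, for every $a$. This excludes only countably many hyperplanes.

Consider a wall between two different affine pieces of $G_a$. Their linear parts differ at $y$, so the wall is transversal to $y$. Cross it along a line $x+ty$. By Proposition 6, the slopes before and after the crossing are $(uy)_a$ and $(vy)_a$ for some $u\le v$. By the choice of $y$, the two linear parts are $\omega_a\circ u$ and $\omega_a\circ v$. By (W2), the functional

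$$\nu(X)=(uX-vX)_a$$

is non-negative on dominant vectors, and in particular $\nu(y)>0$. Near the wall we therefore have

$$G_a(X)=(\text{affine function})-\max\big(0,\nu(X)-c\big)\tag{15}$$

for a constant $c$. Thus $G_a$ is concave across every wall, and hence concave.

A concave function lies below each of its affine pieces. By (I-i), $G\le\phi_w$ for all $w$. Concavity and these inequalities extend by continuity to every strictly dominant $y$. Since $G(x)$ equals one of the vectors $\phi_w(x)$, we conclude that $F^f=M[f]$, and that $w(t)$ attains all the minima in (7).

**(II) The velocity $y$ is any point of $U$.**

The function $M[f]$ depends only on the orbit of $f$. So we may assume that $y$ is dominant, with finite stabilizer $W_K$.

**(II-i) A uniform bound on the minimizer.**

Consider $f'=x'+ty'$, where $x'$ ranges over a bounded set, $y'$ is strictly dominant and $|y'-y|<\varepsilon$. Construct $w(t)$ for $F=F^{f'}$ by (11), starting from $w_*=e$.

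Let $\tau$ be the first time, if there is one, at which (11) multiplies by some $s_b$ with $b\notin K$. Then $z_b(\tau)\ge0$, and $w(t)\in W_K$ for $t<\tau+2$. The group $W_K$ is finite and fixes $y$. Hence (6) gives $F(t)=ty+O(1)+O(\varepsilon|t|)$ for $t\le\tau+2$, uniformly in $f'$. It follows that

$$0\le z_b(\tau)=\tau\,\alpha_b(y)+O(1)+O(\varepsilon|\tau|).$$

Since $\alpha_b(y)>0$, for small $\varepsilon$ we get $\tau\ge t_0$, with $t_0$ independent of $f'$. Thus $w(t)\in W_K$ for $t\le t_0$.

By (11), the length of $w(t)$ increases by at most $r$ when $t$ increases by $2$. So for $t$ bounded above, $w(t)$ lies in a finite set independent of $f'$.

**(II-ii) Passage to the limit.**

The action is continuous. Therefore the same finite set contains a simultaneous minimizer for every dominant $y'$ near $y$, and for $t\le t_0$ this minimizer can be taken in $W_K$.

Any $y'$ near $y$ is made dominant by an element of $W_K$, which keeps $y'$ near $y$ and $x'$ bounded. This proves (a). Conjugates of strictly dominant vectors are dense in $U$, so (3) follows from (I) by continuity.

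Finally, all $uf$ with $u\in W_K$ have the same velocity. Hence one of them is the minimizer for all $t\le t_0$, which proves (b). $\square$

## 4. Completeness of the solutions

We next prove that, in finite and affine types, the formula gives every solution.

Suppose that the Cartan matrix $(\alpha_a(e_b))_{a,b\in I}$ is of affine type in the sense of [18]. Then there are coprime positive integers $d_a$ such that $\delta=\sum_a d_a\alpha_a$ vanishes on all $e_b$ with $b\in I$. In this case $U=\{\delta>0\}$ [18, §5.8]. The number $\delta(y)$ depends only on the slopes of the frozen components. We call the equation *non-autonomous* if this number is non-zero.

**Theorem 8.** *Fix the frozen components. Suppose that $W$ is finite, or that the equation is non-autonomous of affine type. Then $f\mapsto M[f]$ induces a bijection from the $W$-orbits of free motions with these frozen components onto the solutions of (3) on $\mathbb Z$.*

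*If the $n_{ab}$ and the coefficients of the frozen components are integers, then the integer solutions correspond exactly to the orbits with $x,y\in\mathbb Z^J$.*

Thus, on the whole phase space, the time evolution is the map $(x,y)\mapsto(x+y,y)$ taken modulo $W$.

*Proof.* Let $\mathcal A\cong\mathbb R^{2r}$ be the space of free motions with the given frozen components. After time reversal if necessary, all their velocities lie in $U$. By Theorem 7, the map

$$\Psi:\mathcal A\to\mathbb R^{2r},\qquad \Psi(f)=\big(M[f]_a(0),\,M[f]_a(1)\big)_{a\in I}$$

is continuous and piecewise linear. We must show that its fibres are the orbits and that it is onto.

**(I) The fibres are the orbits.**

The value $\Psi(f)$ determines $M[f]$ on $\mathbb Z$. By Theorem 7(b), it therefore determines a member of the orbit of $f$.

If the solution is integral, this member has integer coefficients. For integer $n_{ab}$, the action (5) preserves integrality. This gives the last assertion of the theorem.

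**(II) The map $\Psi$ is onto.**

**(II-i) The image is closed.**

Let $F=M[f]$. By Theorem 7(a), the orbit of $f$ contains some $g=x'+ty'$ with $g(0)=F(0)$. Since $g\ge F$ at $t=\pm1$,

$$x'=F(0),\qquad F(1)-F(0)\le y'\le F(0)-F(-1).\tag{16}$$

By (3), $F(-1)$ depends continuously on $\Psi(f)$. So a convergent sequence in the image has a bounded sequence of preimages, and its limit lies in the image.

**(II-ii) The image is open outside a set of codimension two.**

Suppose that $f$ has trivial stabilizer. By (W4) and (I), $\Psi$ is injective near $f$. Invariance of domain shows that $\Psi(f)$ is an interior point of the image.

Suppose instead that $f$ has non-trivial stabilizer. Moving $f$ in its orbit, we may take $y$ dominant. Then $f$ is fixed by some $u\ne e$ in $W_K$, where $K=\{a:\alpha_a(y)=0\}$ is non-empty.

The equations $\alpha_a(y)=0$ $(a\in K)$ define a proper affine subspace of $\mathcal A$. On it, $u$ acts affinely and fixes $y$. Its linear part in $x$ is not the identity on $\mathbb R^I$, by (W1). So the fixed points of $u$ in this subspace have codimension at least two in $\mathcal A$.

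Consequently, the images of all points with non-trivial stabilizer lie in a countable union $\Sigma$ of affine subspaces of codimension at least two.

**(II-iii) Conclusion.**

The set $\mathbb R^{2r}\setminus\Sigma$ is dense. It is also connected, since any two of its points are joined within it by two segments through a generic third point. By (II-i) and (II-ii), the image meets it in a non-empty subset which is both closed and open. So the image contains $\mathbb R^{2r}\setminus\Sigma$. Being closed, the image is all of $\mathbb R^{2r}$. $\square$

The scattering can be read off from the formula. Let $J=I$, and let $W$ be finite and irreducible, with Coxeter number $h$ and longest element $w_0$. The operator $y\mapsto\sum_{\beta>0}\beta(y)\beta^\vee$ commutes with $W$ and has trace $rh$, so it is multiplication by $h$. For strictly dominant $y$, the minimizer at late times is $w_0$, and (10) gives

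$$q(s)=X+sy\quad(s\ll0),\qquad q(s)=w_0\big(X+(s-h)y\big)\quad(s\gg0).$$

The total phase shift is a delay of exactly $h$ steps.

We turn to the autonomous affine equation

$$q_a(s-1)+q_a(s+1)=\min\Big(2q_a(s),\ L_a+\sum_{b\in I\setminus\{a\}}n_{ab}q_b(s)\Big).\tag{17}$$

We regard the constant $L_a$ as a frozen component attached to the node $a$ alone. The number $L=\sum_a d_aL_a$ plays the role of the system size.

**Theorem 9.** *Suppose that the Cartan matrix is of any affine type other than $A_n^{(1)}$ with $n\ge2$, and that $L>0$. Then the solutions of (17) on $\mathbb Z$ are exactly the functions (9) with frozen components $L_a$. The infimum in (9) is attained.*

*Proof.* The diagram is a tree, so Proposition 5 applies. For the given frozen components we have $\delta(X+sy)=-L<0$.

The group $W$ is a finite extension of a lattice of translations. By [18, §6.5], translating $\mu\in W\omega_a$ by $\lambda$ changes $\mu(Z)$ by $-c\,\delta(Z)|\lambda|^2+O(|\lambda|)$, with $c>0$. Hence $\mu(Z)\to+\infty$ along $W\omega_a$, uniformly for $Z$ in compact subsets of $\{\delta<0\}$.

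The second term in (9) is non-negative. So, for fixed $s$, the infimum is locally a minimum over finitely many $\mu$. It is therefore continuous in $(X,y)$, even when the frozen components are varied slightly.

Replace $L_a$ by $L_a-\varepsilon s$ with $\varepsilon>0$, so that $\delta(y)>0$. Theorem 7 applies, and letting $\varepsilon\to0$ shows that (9) solves (17).

Conversely, take a solution of (17), written in the variables $F$. Let $F^\varepsilon$ solve the perturbed equation with the same values $F_a(0),F_a(1)$ for $a\in I$. Then $F^\varepsilon\to F$ at every integer time. Theorem 8 gives $F^\varepsilon=M[g^\varepsilon]$, and by (16) we may take the $g^\varepsilon$ bounded. Any limit point $g$ as $\varepsilon\to0$ satisfies $F=M[g]$. $\square$

For example, take type $D_n^{(1)}$ or $E_n^{(1)}$ and a node $o$ with $d_o=1$. Deleting $o$ leaves a finite root system, with root lattice $\Lambda$ and roots $\gamma$ normalized by $(\gamma,\gamma)=2$. The orbit $W\omega_o$ consists of the functionals $\omega_o+\lambda-\frac12(\lambda,\lambda)\delta$ with $\lambda\in\Lambda$. Summing over the affine roots $\pm\gamma+k\delta$ in (9) gives

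$$q_o(s)=X_o+sy_o+\min_{\lambda\in\Lambda}\Big\{\lambda(X+sy)+\frac L2(\lambda,\lambda)+\frac12\sum_{\gamma>0}|\gamma(y)|\,(\lambda,\gamma)\big((\lambda,\gamma)-1\big)\Big\}.$$

The minimum is a tropical theta function with quadratic form $L(\lambda,\lambda)+\sum_{\gamma>0}|\gamma(y)|(\lambda,\gamma)^2$.

## 5. Two dimensional Toda molecule equation

The two dimensional version of (3) is

$$F_a^{l,m}+F_a^{l+1,m-1}=\min\Big(F_a^{l+1,m}+F_a^{l,m-1},\ \sum_{b>a}n_{ab}F_b^{l,m}+\sum_{b<a}n_{ab}F_b^{l+1,m-1}\Big).\tag{18}$$

Take $x,P,Q\in V$ with $y=\frac12(P+Q)\in U$, and define

$$G(X)=M[X+ty](0),\qquad F^{l,m}=G(x+lP-mQ).\tag{19}$$

**Theorem 10.** *The function (19) satisfies (18) for every $x$ if*

$$\beta(P)\,\beta(Q)\ge0\quad\text{for all roots }\beta.\tag{20}$$

*If $W$ is finite, this condition is also necessary.*

*Proof.* By (6), the replacement of $(x,P,Q)$ by $(wx+\kappa_w(y),wP,wQ)$ does not change $F^{l,m}$.

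**(I) Sufficiency.**

We may assume that $y$ is dominant. By (20), both $P$ and $Q$ are then dominant. We claim that

$$G_a(X)+G_a(X+2y)\ \le\ G_a(X+P)+G_a(X+Q)\ \le\ 2G_a(X+y).\tag{21}$$

The second inequality holds because $G_a$ is a minimum of affine functions.

For the first, temporarily define $G$ with a generic strictly dominant velocity $y'$ in place of $y$. The distribution $\partial_P\partial_QG_a$ is a sum of measures on the walls. By (15), its density on each wall is $-\nu(P)\nu(Q)/|\nu|\le0$. Smoothing and integrating over a parallelogram gives

$$G_a(X)+G_a(X+P+Q)\le G_a(X+P)+G_a(X+Q).$$

Theorem 7(a) allows us to let $y'\to y$, which proves (21).

Put $X=x+lP-mQ$. Denote the three members of (21) by $A_1\le A_2\le A_3$, and the second argument of the minimum in (18) by $S$. Theorem 7 says that $A_1=\min(A_3,S)$. Hence

$$A_1\le\min(A_2,S)\le\min(A_3,S)=A_1,$$

which is (18).

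**(II) Necessity.**

Let $W$ be finite and suppose that (20) fails. We may assume that $p=\alpha_a(P)$ and $p'=\alpha_a(Q)$ have opposite signs for some $a$.

Choose $Z$ with $\alpha_a(Z)=0$ and $\alpha_b(Z)<0$ for $b\ne a$. By (W2) and (W4), $wZ-Z$ has a positive component unless $w\in\{e,s_a\}$. Let $X$ lie within a fixed distance of $\rho Z$, with $\rho$ large. The simultaneous minimizer of Theorem 7(a) must then be $e$ or $s_a$. Thus

$$G_a(X)=X_a-\max\big(0,\alpha_a(X)-c\big),$$

where $c$ does not depend on $\rho$. Take $x=x_0+\rho Z$ with $\alpha_a(x_0+y)=c$. At $l=m=0$ we obtain

$$A_2-A_1=\tfrac12\big(|p+p'|-|p-p'|\big)<0,$$

which contradicts (18). $\square$

We close this section with a comparison in type $A$. In the parameters $P_k,Q_k$ of [4], condition (20) reads $(P_i-P_j)(Q_i-Q_j)\ge0$. So the two dimensional flow formula of [4] is a solution whenever both sequences are non-decreasing. The hypothesis in [4] also requires $P$ and $Q$ to order all subset sums of a given size in the same way. For instance, $P=(0,1,2,4)$ and $Q=(0,2,3,4)$ satisfy (20), although $P_1+P_4>P_2+P_3$ and $Q_1+Q_4<Q_2+Q_3$.

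## 6. Concluding Remarks

We have shown that the minimum weight flow solution is the type $A$ case of a formula valid for every Coxeter group. In finite and non-autonomous affine types, this formula linearizes the equation on the whole phase space. The proofs stay within piecewise linear functions, so they also cover $H_3$, $H_4$ and $I_2(m)$, whose Cartan matrices are not integral in general.

Several questions remain. In indefinite types we have constructed solutions but have not described all of them. Theorem 9 does not assert uniqueness of the orbit and leaves out the case $L\le0$. The functions (19) form only a finite dimensional family of solutions of (18). It would also be interesting to find the analogue, for a general $W$, of the Bäcklund transformation in [4].
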